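\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{On the log-submodularity of volume for zonoids in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Fradelizi, Madiman, Meyer and Zvavitch that zonoids in $\R^3$ satisfy the local Loomis-Whitney inequality with constant one, and hence that their volume is log-submodular under Minkowski addition. The proof expands a $3\times3$ determinant around the median of its first row and then computes one expectation. It needs no induction and no reduction to extremal configurations. For generic zonotopes, it also gives the exact deficit in the inequality.
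\end{abstract}

\tableofcontents

\section{Introduction}

Many questions on the volume of Minkowski sums have been suggested by inequalities for sums of independent random vectors. Guided by the Fisher information inequality, Dembo, Cover and Thomas \cite{DCT91} asked whether the ratio of volume to surface area is superadditive. This would imply, in particular, that
\begin{equation}\label{eq:dct}
\frac{|A|}{|\partial A|}\le\frac{|A+B|}{|\partial(A+B)|}.
\end{equation}
Similarly, the submodularity of the entropy of sums and the Pl\"unnecke-Ruzsa inequality suggest the log-submodularity of volume,
\begin{equation}\label{eq:submod}
|A|\,|A+B+C|\le|A+B|\,|A+C|,
\end{equation}
which Bobkov and Madiman \cite{BM12} obtained for convex bodies in $\R^n$ up to a factor $3^n$. For general convex bodies, both \eqref{eq:dct} and \eqref{eq:submod} fail as soon as $n\ge3$ \cite{FGM03,FMZ24}.

Fradelizi, Madiman, Meyer and Zvavitch \cite{FMMZ24} showed that both hold for zonoids in $\R^3$. Their main theorem \cite[Theorem 5.1]{FMMZ24} is the local Loomis-Whitney inequality
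\begin{equation}\label{eq:main}
|A|\,|P_{[u,v]^\perp}A|_1\sqrt{1-\langle u,v\rangle^2}\le|P_{u^\perp}A|_2\,|P_{v^\perp}A|_2,
\end{equation}
for every zonoid $A\subset\R^3$ and all unit vectors $u,v$. The restriction on the dimension is necessary: zonotopes violating \eqref{eq:submod} in $\R^4$ were found independently by Skorupinski \cite{Sko26} and by Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch \cite{FHMNWZ26}.

The earlier proofs of \eqref{eq:main} known to us all reduce a general zonotope to special ones. The proof in \cite{FMMZ24} is an induction which moves the generators to the break points of a piecewise affine function. At each step, it controls the behavior at infinity by Bonnesen's inequality and treats a degenerate case separately. Averkov and Soprunov \cite{AS25} found a shorter argument. They prove a comparison principle for bi-convex functions on polyhedral subdivisions and apply it to the braid arrangement, whose faces lead to zonotopes with four generators. For these they evaluate both sides, and find that the difference is a multiple of $(s_1s_4-s_2s_3)^2$, where the $s_i$ are the heights of the generators. More recently, Averkov, von Dichter and Soprunov \cite{ADS26} obtained an inequality in $\R^n$ which is equivalent to \eqref{eq:main} when $n=3$. They reduce it to zonotopes with $2^{n-1}$ generators, and present a proof for this case which uses probability and matrix inequalities.

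The purpose of this note is to show that no such reduction is needed. As in the work of Vitale \cite{Vit91} and of Koshevoy and Mosler \cite{KM98}, we write the volume of a zonotope as the expected absolute value of a random determinant. We subtract from the first row of this determinant \emph{the median of its three entries}, expand, and use the triangle inequality. The expectation of the resulting bound can be computed in two lines: it is the right hand side of \eqref{eq:main} minus the integral of a square. The use of the median is our contribution. The computation which follows it is a form of a known identity for the distance covariance \cite{SRB07,Lyo13}, and we carry it out in full. Remarks \ref{rem:dcov} and \ref{rem:AS} explain how it relates to these works and to the square found in \cite{AS25}.

Section~\ref{sec:prelim} lists the standard formulas that we use. The proof of \eqref{eq:main} is given in Section~\ref{ss:proof}, and in Section~\ref{ss:deficit} we read off the deficit. In Section~\ref{sec:forms}, we deduce \eqref{eq:dct}, \eqref{eq:submod} and related inequalities, so that no result of \cite{FMMZ24} is assumed.

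\section{Preliminaries on mixed volumes and zonoids}
\label{sec:prelim}

The facts recalled here can be found in \cite[Section 3.5 and Chapter 5]{Sch14}. We denote by $|K|_m$ the $m$-dimensional volume of $K$, and drop the index when $m=3$. We write $|\partial K|$ for the surface area (the perimeter, for a planar set), $P_E$ for the orthogonal projection onto a subspace $E$, and $[u,v]^\perp$ for the subspace orthogonal to both $u$ and $v$.

A zonotope is a finite Minkowski sum of segments, and a zonoid is a limit of zonotopes in the Hausdorff metric. The class of zonoids is closed under sums and linear maps, and it contains the Euclidean unit ball $B_2^3$. For $w_1,\dots,w_N\in\R^n$,
\begin{equation}\label{eq:zonotope}
\Big|\sum_{i=1}^N[0,w_i]\Big|_n=\frac1{n!}\sum_{i_1,\dots,i_n=1}^N|\det(w_{i_1},\dots,w_{i_n})|.
\end{equation}

The mixed volume $V(K_1,K_2,K_3)$ of compact convex sets in $\R^3$ is symmetric and continuous. It is translation invariant and Minkowski linear in each argument, and $V(K,K,K)=|K|$. Applying a linear map $T$ to all three arguments multiplies it by $|\det T|$. For $u,v$ in the unit sphere $S^2$,
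\begin{equation}\label{eq:proj}
3V(K,K,[0,u])=|P_{u^\perp}K|_2,\qquad
6V(K,[0,u],[0,v])=|P_{[u,v]^\perp}K|_1\sqrt{1-\langle u,v\rangle^2},
\end{equation}
where the last expression is read as $0$ if $u=\pm v$. If $K$ has non-empty interior, then also
\begin{equation}\label{eq:surf}
3V(K,K,B_2^3)=|\partial K|,\qquad 6V(K,[0,u],B_2^3)=|\partial(P_{u^\perp}K)|.
\end{equation}

\section{Zonoids in $\R^3$}
\label{sec:zonoids}

\subsection{The local Loomis-Whitney inequality}
\label{ss:proof}

\begin{thm}[Fradelizi, Madiman, Meyer and Zvavitch]\label{thm:main}
For every zonoid $A\subset\R^3$ and all $u,v\in S^2$,
\[
|A|\,|P_{[u,v]^\perp}A|_1\sqrt{1-\langle u,v\rangle^2}\le|P_{u^\perp}A|_2\,|P_{v^\perp}A|_2.
\]
\end{thm}

\begin{proof}
We begin with the usual normalization. By \eqref{eq:proj}, the claim is that
\begin{equation}\label{eq:segments}
|A|\,V(A,[0,u],[0,v])\le\tfrac32\,V(A,A,[0,u])\,V(A,A,[0,v]).
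\end{equation}
This is trivial for $u=\pm v$ and is invariant under invertible linear maps, so we take $u=e_1$ and $v=e_2$. By continuity, we may suppose that $A$ is a zonotope with no generator in $e_3^\perp$. After a translation and a dilation,
\begin{equation}\label{eq:normal}
A=\sum_{i=1}^Np_i\,[0,(x_i,y_i,1)],\qquad p_i>0,\qquad\sum_{i=1}^Np_i=1,
\end{equation}
so that $|P_{[e_1,e_2]^\perp}A|_1=1$. Let $(X_k,Y_k)$, $k=1,2,3$, be independent random points with law $\sum_ip_i\delta_{(x_i,y_i)}$, and let $D$ be the determinant with columns $(X_k,Y_k,1)$. Then \eqref{eq:zonotope} reads
\[
|A|=\tfrac16\,\E|D|,\qquad|P_{e_2^\perp}A|_2=\tfrac12\,\E|X_1-X_2|,\qquad|P_{e_1^\perp}A|_2=\tfrac12\,\E|Y_1-Y_2|.
\]

\medskip
\noindent\emph{Step 1: expanding around the median.} Let $M$ be the median of $X_1,X_2,X_3$. Subtracting $M$ times the last row of $D$ from the first row, we get
\begin{equation}\label{eq:expand}
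D=(X_1-M)(Y_2-Y_3)+(X_2-M)(Y_3-Y_1)+(X_3-M)(Y_1-Y_2).
\end{equation}
The three terms have the same law, so the triangle inequality gives
\begin{equation}\label{eq:step1}
|A|\le\tfrac12\,\E\big[|X_3-M|\,|Y_1-Y_2|\big].
\end{equation}

\medskip
\noindent\emph{Step 2: computing the expectation.} For $s,t\in\R$, consider the centered variables
\[
\xi_k=\one_{\{X_k\le s\}}-\PP(X_1\le s),\qquad\eta_k=\one_{\{Y_k\le t\}}-\PP(Y_1\le t).
\]
The product $(\xi_3-\xi_1)(\xi_3-\xi_2)$ is $1$ if $s$ separates $X_3$ from both $X_1$ and $X_2$, that is, if $s$ lies between $X_3$ and $M$, and it is $0$ otherwise. In the same way, $(\eta_1-\eta_2)^2$ indicates whether $t$ lies between $Y_1$ and $Y_2$. Hence
\begin{equation}\label{eq:lengths}
|X_3-M|=\int_\R(\xi_3-\xi_1)(\xi_3-\xi_2)\,ds,\qquad|Y_1-Y_2|=\int_\R(\eta_1-\eta_2)^2\,dt.
\end{equation}
Taking expectations in the second formula gives $|P_{e_1^\perp}A|_2=\int\E\eta_1^2\,dt$, and likewise $|P_{e_2^\perp}A|_2=\int\E\xi_1^2\,ds$. The pairs $(\xi_k,\eta_k)$ are independent, identically distributed and centered. Averaging first over the third one, we find
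\begin{align*}
\E\big[(\xi_3-\xi_1)(\xi_3-\xi_2)(\eta_1-\eta_2)^2\big]
&=\E\big[(\E\xi_1^2+\xi_1\xi_2)(\eta_1-\eta_2)^2\big]\\
&=2\,\E\xi_1^2\,\E\eta_1^2-2\big(\E[\xi_1\eta_1]\big)^2.
\end{align*}
All the terms are compactly supported step functions of $(s,t)$. Integrating them and using \eqref{eq:lengths}, we obtain
\begin{equation}\label{eq:step2}
\tfrac12\,\E\big[|X_3-M|\,|Y_1-Y_2|\big]=|P_{e_1^\perp}A|_2\,|P_{e_2^\perp}A|_2-\iint_{\R^2}\big(\E[\xi_1\eta_1]\big)^2\,ds\,dt.
\end{equation}
The theorem follows from \eqref{eq:step1} and \eqref{eq:step2}.
\end{proof}

\begin{rem}\label{rem:dcov}
The squared distance covariance of Sz\'ekely, Rizzo and Bakirov \cite{SRB07} is
\[
\mathcal V^2=\E\big[|X_1-X_2||Y_1-Y_2|\big]+\E|X_1-X_2|\,\E|Y_1-Y_2|-2\,\E\big[|X_1-X_3||Y_1-Y_2|\big].
\]
Since $2|X_3-M|=|X_1-X_3|+|X_2-X_3|-|X_1-X_2|$, formula \eqref{eq:step2} says that $\mathcal V^2=4\iint(\E[\xi_1\eta_1])^2\,ds\,dt$. This is the one-dimensional case of the representation of $\mathcal V^2$ as a squared norm, see Lyons \cite[Section 3]{Lyo13}.
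\end{rem}

\begin{rem}\label{rem:AS}
The two-valued variables $\xi_k,\eta_k$ correspond to the two-valued vectors to which Averkov and Soprunov \cite{AS25} reduce the problem by convexity. Here they serve only to write a length as an integral. If $s_1,\dots,s_4$ are the probabilities of the four quadrants with vertex $(s,t)$, suitably numbered, then $\E[\xi_1\eta_1]=s_1s_4-s_2s_3$. Thus the square which concludes the proof in \cite{AS25} is the square of a covariance.
\end{rem}

\subsection{The deficit}
\label{ss:deficit}

The proof above loses only two explicit terms. We record them in the next proposition, which is not used in the sequel. Keeping the same notation, let $R\ge0$ be the sum of the absolute values of the three terms in \eqref{eq:expand}, minus $|D|$.

\begin{prop}\label{prop:deficit}
For a zonotope $A$ of the form \eqref{eq:normal},
\[
|P_{e_1^\perp}A|_2\,|P_{e_2^\perp}A|_2-|A|=\tfrac16\,\E R+\iint_{\R^2}\big(\E[\xi_1\eta_1]\big)^2\,ds\,dt.
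\]
This quantity vanishes if and only if $X_1$ and $Y_1$ are independent and one of them takes at most two values.
\end{prop}

\begin{proof}
The two sides of \eqref{eq:step1} differ by $\frac16\E R$, so the identity follows from \eqref{eq:step2}. Since
\[
\E[\xi_1\eta_1]=\PP(X_1\le s,\,Y_1\le t)-\PP(X_1\le s)\,\PP(Y_1\le t)
\]
is right-continuous in $(s,t)$, the integral vanishes exactly when $X_1$ and $Y_1$ are independent. Next, $R$ is a symmetric function of the three points. If they are labeled so that $X_1\le X_2\le X_3$, then \eqref{eq:expand} becomes
\[
D=(X_2-X_1)(Y_3-Y_2)-(X_3-X_2)(Y_2-Y_1).
\]
So $R>0$ exactly when $X_1<X_2<X_3$ and the sequence $Y_1,Y_2,Y_3$ is strictly monotone. This cannot happen if one coordinate takes at most two values. It has positive probability if the coordinates are independent and each takes at least three values.
\end{proof}

In particular, the uniform law on $\{0,1\}^2$ gives a full-dimensional equality case, as was noted in \cite{AS25}. Thus the constant in Theorem~\ref{thm:main} is sharp.

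\section{Log-submodularity of volume and related inequalities}
\label{sec:forms}

We finally pass from Theorem~\ref{thm:main} to inequalities for Minkowski sums. The argument follows \cite[Section 3]{FMMZ24} and is included for completeness.

\begin{cor}\label{cor:forms}
Let $A,B,C$ be zonoids in $\R^3$ and let $u\in S^2$. Then the following hold.
\begin{enumerate}
\item $|A|\,V(A,B,C)\le\frac32\,V(A,A,B)\,V(A,A,C)$.
\item $|A|\,|A+B+C|\le|A+B|\,|A+C|$.
\item If $|A|>0$, then
\[
\frac{|A|}{|P_{u^\perp}A|_2}\le\frac{|A+B|}{|P_{u^\perp}(A+B)|_2}
\qquad\text{and}\qquad
\frac{|A|}{|\partial A|}\le\frac{|A+B|}{|\partial(A+B)|}.
\]
\item If $|A|>0$, then $|A|\,|\partial(P_{u^\perp}A)|\le|\partial A|\,|P_{u^\perp}A|_2$.
\end{enumerate}
\end{cor}

\begin{proof}
Both sides of the first inequality are translation invariant, Minkowski linear and continuous in each of $B$ and $C$, so it follows from \eqref{eq:segments}. By \eqref{eq:proj} and \eqref{eq:surf}, its case $B=[0,u]$, $C=B_2^3$ is the fourth statement.

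The second statement is trivial when $|A|=0$, so let $|A|>0$. For $s,t\ge0$, the first statement applied to the zonoid $K=A+sB+tC$ gives
\[
\frac{\partial^2}{\partial s\,\partial t}\log|K|=\frac{6\,|K|\,V(K,B,C)-9\,V(K,K,B)\,V(K,K,C)}{|K|^2}\le0.
\]
Integration over $[0,1]^2$ yields the second statement. The same inequality shows that $\frac{\partial}{\partial t}\log|K|=3V(K,K,C)/|K|$ is non-increasing in $s$. Comparing $s=0$ with $s=1$ at $t=0$, first for $C=[0,u]$ and then for $C=B_2^3$, we get the third statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS26}
G.~Averkov, K.~von Dichter, and I.~Soprunov.
On the log-submodularity for zonoids: from mixed volume inequalities to the hypercube.
Preprint, arXiv:2608.14909, 2026.

\bibitem{AS25}
G.~Averkov and I.~Soprunov.
An algebraic-combinatorial proof of a B\'ezout-type inequality for mixed volumes of three-dimensional zonoids.
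\emph{Discrete Comput. Geom.}, 2025. doi:10.1007/s00454-025-00745-2, arXiv:2409.18928.

\bibitem{BM12}
S.~Bobkov and M.~Madiman.
Reverse Brunn-Minkowski and reverse entropy power inequalities for convex measures.
\emph{J. Funct. Anal.}, 262:3309--3339, 2012.

\bibitem{DCT91}
A.~Dembo, T.~M. Cover, and J.~A. Thomas.
Information theoretic inequalities.
\emph{IEEE Trans. Inform. Theory}, 37:1501--1518, 1991.

\bibitem{FGM03}
M.~Fradelizi, A.~Giannopoulos, and M.~Meyer.
Some inequalities about mixed volumes.
\emph{Israel J. Math.}, 135:157--179, 2003.

\bibitem{FHMNWZ26}
M.~Fradelizi, A.~Hubard, A.~Manui, C.~S. Ndiaye, S.~Wang, and A.~Zvavitch.
Volume and projection inequalities I: zonoids and Courtade's conjecture.
Preprint, arXiv:2608.12681, 2026.

\bibitem{FMMZ24}
M.~Fradelizi, M.~Madiman, M.~Meyer, and A.~Zvavitch.
On the volume of the Minkowski sum of zonoids.
\emph{J. Funct. Anal.}, 286, 2024. Numbering as in arXiv:2206.02123, June 2022.

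\bibitem{FMZ24}
M.~Fradelizi, M.~Madiman, and A.~Zvavitch.
Sumset estimates in convex geometry.
\emph{Int. Math. Res. Not. IMRN}, 2024.

\bibitem{KM98}
G.~Koshevoy and K.~Mosler.
Lift zonoids, random convex hulls and the variability of random vectors.
\emph{Bernoulli}, 4:377--399, 1998.

\bibitem{Lyo13}
R.~Lyons.
Distance covariance in metric spaces.
\emph{Ann. Probab.}, 41:3284--3305, 2013.

\bibitem{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn-Minkowski Theory}.
Second expanded edition, Cambridge University Press, 2014.

\bibitem{Sko26}
R.~Skorupinski.
Zonoid volumes are not log-submodular.
Preprint, arXiv:2608.07702, 2026.

\bibitem{SRB07}
G.~J. Sz\'ekely, M.~L. Rizzo, and N.~K. Bakirov.
Measuring and testing dependence by correlation of distances.
\emph{Ann. Statist.}, 35:2769--2794, 2007.

\bibitem{Vit91}
R.~A. Vitale.
Expected absolute random determinants and zonoids.
\emph{Ann. Appl. Probab.}, 1:293--300, 1991.

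\end{thebibliography}

\end{document}
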